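\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{ess\,osc}

\begin{document}

\title[Free and fixed boundaries for the $p$-Laplacian]{On the contact between
the free and the fixed boundaries in the obstacle problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of
$$\Delta_p u=\chi_{\{u>0\}},\qquad 1<p<\infty,$$
which vanish on a flat part of the boundary. In every dimension the free
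boundary is shown to meet the fixed one tangentially, and to be a $C^1$ graph
near the contact point. Its normal has the modulus of continuity
$|\log r|^{1-p}$, which is optimal for each $p$. The proof rests on the fact
that all solutions in a half-space are one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Problem}

The obstacle problem for the $p$-Laplacian,
\begin{equation}\label{main}
\Delta_p u:=\dv(|\nabla u|^{p-2}\nabla u)=\chi_{\{u>0\}},\qquad u\ge0,
\end{equation}
was studied by L. Karp, T. Kilpel\"ainen, A. Petrosyan and H. Shahgholian in
\cite{KKPS}, where the free boundary is shown to be porous, and by K. Lee and
H. Shahgholian in \cite{LS}. Its solutions minimize
$$
J(u)=\int_D \frac1p|\nabla u|^p+\max(u,0)\,dx .
$$
Here $n\ge2$ and $1<p<\infty$. We ask how the free boundary behaves where it
reaches a part of $\partial D$ on which $u=0$.

For $p=2$ the contact is tangential and the free boundary is a $C^1$ graph, see
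Apushkinskaya and Uraltseva \cite{AU} and Shahgholian and Uraltseva \cite{SU}.
In general it is not $C^{1,Dini}$ (see \cite[Chapter 8]{PSU}). Tangential
contact was extended to fully nonlinear uniformly elliptic operators by Indrei
and Minne \cite{IM} in the plane and by Indrei \cite{I} in all dimensions.
Linear equations with the weight $x_1^a$ are treated in \cite{SY}, and the
fully nonlinear Alt--Phillips problem in \cite{WY}.

We know of no such result for \eqref{main} with $p\ne2$. The equation then
loses its ellipticity on the whole free boundary, and possibly on an unknown
critical set inside $\{u>0\}$. The usual tools for classifying blow-ups are
missing. No monotonicity formula of Weiss type is available, so blow-ups cannot
be assumed homogeneous (see \cite{P}), and for $p>2$ the second derivatives are
unbounded. The strong maximum principles across the critical set in \cite{DS}
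and \cite{Le} require a lower bound on $p$, and they do not apply at the free
boundary.

We settle the question for all $p$ and $n$, and find the exact modulus of
continuity of the normal. The case $p=2$ is included, but our claims of novelty
concern $p\neq 2$. As in \cite{SU}, we first classify the solutions in a
half-space. Our main tool is a pointwise computation of Bernstein type
(Lemma \ref{point}). The right-hand side of \eqref{main} forces
$|D^2u|/|\nabla u|$ to be large where $\nabla u$ is small. Strictly convex
functions of $\nabla u$ are therefore very strong subsolutions exactly where
the equation degenerates, and they absorb the errors made by cut-off functions.

\subsection{Notations}

We identify $\R^{n-1}$ with the hyperplane $\Pi$ below.

\begin{tabbing}
$\R^n_+$, $\Pi$ \hspace{22mm} \= $\{x_1>0\}$, $\{x_1=0\}$,\\
$x'$, $\nabla'$ \> $(x_2,\dots,x_n)$, $(\partial_2,\dots,\partial_n)$,\\
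$B_r^+(z)$, $B_r'(z)$ \> $B_r(z)\cap\R^n_+$, $B_r(z)\cap\Pi$; $z=0$ is omitted,\\
$\Omega$, $\Gamma$ \> $\{u>0\}$ and the free boundary $\partial\Omega\cap D$,\\
$\beta$ \> $p/(p-1)$, so that $(\beta-1)(p-1)=1$,\\
$u_{z,r}(x)$ \> $r^{-\beta}u(z+rx)$,\\
$\delta(z)$ \> $(\partial_1u(z))^{p-1}$ for $z\in\Pi$,\\
$\omega(r)$ \> $|\log r|^{1-p}$ for $0<r<1$.
\end{tabbing}

Positive constants $c$, $C$, $\alpha$ depend only on $n$ and $p$, unless
something else is said, and may change from line to line.

The domain $D$ will be a ball, a half-ball centered on $\Pi$, or $\R^n_+$. By a
\emph{solution} in $D$ we mean a continuous $u\ge0$ of class $W^{1,p}_{loc}$
with
\begin{equation}\label{sol}
0\le\Delta_pu\le1\ \text{ in }D,\qquad \Delta_pu=1\ \text{ in }\Omega .
\end{equation}
In the last two cases we also require that $u$ is locally in $W^{1,p}$ up to
$\Pi$ and \emph{vanishes on} $\Pi$. Since $\Gamma$ has measure zero
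\cite{KKPS}, \eqref{sol} is equivalent to \eqref{main}. Solutions in $\R^n_+$
are called \emph{global}. The rescaling $u_{z,r}$ preserves \eqref{sol}.

\subsection{Model examples}

Put $U(t)=\max(t,0)^\beta/\beta$ and
$$
U_a(t)=U(t+a)-U(a),\qquad a\in\R .
$$
A solution which depends only on $x_1$ is convex, and $(u')^{p-1}$ has slope
one where $u>0$. So the one-dimensional global solutions are $0$ and the
functions $U_a(x_1)$. For $a<0$ the free boundary lies at height $|a|$. For
$a>0$ there is no free boundary and $\delta\equiv a$. Near a contact point a
solution can pass from one of these states to the other.

The tilted function $U(x\cdot e)$, $|e|=1$, solves \eqref{main}, and its free
boundary can cross $\Pi$ at any angle $\eps$. It misses the boundary condition
in $B_1'$ by an amount of order $\eps^\beta$. This suggests that a true
solution loses about $\eps^\beta$ of its tilt whenever the scale is halved,
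which leads to $\eps\sim\omega(r)$. The rigorous form of this guess is
Proposition \ref{decay}.

\section{Main results}

Our first theorem needs no assumption on the growth of $u$. It has no analogue
in the whole space, where there are radial solutions and, for $p>9/2$, also
non-radial positive homogeneous ones in the plane \cite{P}.

\begin{thmA}
Let $u\not\equiv0$ be a solution in $\R^n_+$. Then $u(x)=U_a(x_1)$ for some
$a\in\R$.
\end{thmA}

\begin{Definition}
The class $\mathcal P$ consists of the solutions in $B_1^+$ with
$0\in\overline\Omega$ and $\nabla u(0)=0$.
\end{Definition}

Solutions are $C^1$ up to $\Pi$, and $\nabla u=0$ on $\Gamma$. Hence
$\mathcal P$ contains every solution in $B_1^+$ with $0\in\overline\Gamma$.

\begin{thmB}
There are $\rho\in(0,\frac14)$ and $C$, depending only on $n$ and $p$, such
that for every $u\in\mathcal P$
$$
\Omega\cap B_\rho=\{x\in B_\rho:\ x_1>g(x')\},
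$$
where $g\in C^1(B'_\rho)$, $g\ge0$, $g(0)=0$ and
$$
|\nabla g(x')-\nabla g(y')|\le C\,\omega(|x'-y'|).
$$
In particular the contact is uniformly tangential:
$$
\Gamma\cap B_\rho\subset\{x:\ x_1\le C|x'|\,\omega(|x'|)\}.
$$
\end{thmB}

Neither estimate can be improved.

\begin{thmC}
For every $n$ and $p$ there is $u\in\mathcal P$ with $0\in\overline\Gamma$ and
$$
g(-re_2)\ge c\,r\,\omega(r)\qquad\text{for all small }r>0 .
$$
\end{thmC}

Since $\int_0^{1/2}\omega(r)r^{-1}dr$ is finite exactly when $p>2$, we obtain
the following.

\begin{cor}
The function $g$ is $C^{1,Dini}$ near the origin for all $u\in\mathcal P$ if
and only if $p>2$.
\end{cor}

\section{Technicalities}

\subsection{Non-degeneracy and growth}

We use four classical facts on weak solutions.

\begin{itemize}
\item[(R)] If $|\Delta_pv|\le1$ in $B_1$, then
$\|v\|_{C^{1,\alpha}(B_{3/4})}\le C(1+\sup_{B_1}|v|)$, see \cite{DB}, \cite{T}.
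\item[(H)] If $v\ge0$ and $|\Delta_pv|\le1$ in $B_{2r}$, then
$\sup_{B_r}v\le C(\inf_{B_r}v+r^\beta)$, see \cite{Se}.
\item[(S)] If $v\ge0$ and $\Delta_pv\ge0$ in $B_4$, then
$\sup_{B_2}v\le C_s(\int_{B_4}v^s)^{1/s}$ for each $s>0$, see
\cite[Chapter 3]{HKM}.
\item[(W)] If $\Delta_pv\ge\Delta_pw$ in a bounded open set and $v\le w$ on its
boundary, then $v\le w$ inside.
\end{itemize}

If $u$ is a solution in a half-ball, then (R) applies to its odd reflection
across $\Pi$, and (S) to its extension by zero. Thus locally bounded families
of solutions are precompact in $C^1$ up to $\Pi$, and their limits are
solutions. Applying (W) in the set $\{u>v\}\subset\Omega$ we get, for a
solution $u$ and a bounded open set $O$,
\begin{equation}\label{comp}
v\ge0,\ \ \Delta_pv\le1\ \text{in }O,\ \ u\le v\ \text{on }\partial O
\quad\Longrightarrow\quad u\le v\ \text{in }O .
\end{equation}

\begin{lemma}\label{nondeg}
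Let $u$ be a solution in $D=B_R$ or $D=B_R^+$, let $y\in\overline\Omega$ and
$B_r(y)\subset B_R$. Then $\sup_{D\cap B_r(y)}u\ge cr^\beta$.
\end{lemma}

\begin{proof}
This is the argument of \cite{KKPS}. By continuity we may assume $y\in\Omega$
and $B_r(y)\Subset B_R$. Choose $c$ so that $v=c|x-y|^\beta$ solves
$\Delta_pv=1$. Since $u(y)>v(y)$, by \eqref{comp} we have $u>v$ at a point of
$\partial(D\cap B_r(y))$. This point is not on $\Pi$.
\end{proof}

In particular the property $0\in\overline\Omega$ passes to limits.

\begin{lemma}\label{growth}
Let $z\in\Pi$ and let $u$ be a solution in $B_{8r}^+(z)$. Then
\begin{equation}\label{gr}
\sup_{B_r^+(z)}|\nabla u|\le C(\delta(z)+r)^{\beta-1}.
\end{equation}
Moreover, there is $c_1>0$ such that if $0<\delta(z)\le r$, then
\begin{equation}\label{near}
|\nabla u-\nabla u(z)|\le\tfrac12|\nabla u(z)|
\qquad\text{in }B^+_{c_1\delta(z)}(z).
\end{equation}
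\end{lemma}

\begin{proof}
Let $z=0$, $r=1$ and $m=u(e_1)$. Using (H) along a chain of balls we get
$u(x)\le C(m+1)x_1^{-\kappa}$ in $B_4^+$ for some $\kappa=\kappa(n,p)>0$. Then
(S) with $s=1/(2\kappa)$ gives $u\le C(m+1)$ in $B_2^+$, and (R) gives
$|\nabla u|\le C(m+1)$ in $B_1^+$.

It remains to show that $\partial_1u(0)\ge cm$ when $m$ is large. In that case
(H) gives $u\ge cm$ in $B_{1/2}(e_1)$. Fix $k>0$ with $(k+1)(p-1)>n-1$ and put
$$
w=c'm\,(|x-e_1|^{-k}-1)\qquad\text{in }\{\tfrac12<|x-e_1|<1\}.
$$
For small $c'$ we have $w\le u$ on the boundary of this annulus. Inside it
$\Delta_pw\ge cm^{p-1}\ge1$. Hence $w\le u$ by (W), and
$\partial_1u(0)\ge c'km$. This proves \eqref{gr}.

By \eqref{gr} the function $u_{z,\delta(z)}$ is bounded by $C$ in $B_1^+$. Its
gradient at the origin is $e_1$, so \eqref{near} follows from (R).
\end{proof}

\subsection{Maximum principles for the gradient}

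The open set $D\cap\{\nabla u\ne0\}$ lies in $\Omega$, and $u$ is smooth
there. In this set every derivative $h=\partial_eu$ solves
$$
Lh:=\dv\big(|\nabla u|^{p-2}A\nabla h\big)=0,\qquad
A=I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}.
$$
We never use $L$ outside this set.

\begin{lemma}\label{point}
Let $u$ be a solution, $y\in D$ and $\xi=\nabla u(y)\neq0$. Let $\Psi$ be
$C^2$ near $(y,\xi)$, and let $\Psi(x,\nabla u(x))$ have a local maximum at
$y$. Suppose that at $(y,\xi)$, for some $\gamma,\Lambda>0$,
$$
\Psi_{\xi\xi}\ge\gamma|\xi|^{-2}I,\qquad
|\Psi_x|+|\xi||\Psi_{x\xi}|\le\gamma\Lambda,\qquad
|\Psi_{xx}|\le\gamma\Lambda^2 .
$$
Then $\Lambda|\xi|^{p-1}\ge c$.
\end{lemma}

\begin{proof}
Put $X=|D^2u(y)|/|\xi|$. We can write
$L=|\nabla u|^{p-2}(A_{ij}\partial_{ij}+b\cdot\nabla)$ with $|b(y)|\le CX$.
Apply $L$ to $\Psi(x,\nabla u(x))$. The terms containing $\Psi_\xi$ cancel,
because $L\partial_ku=0$. At $y$ we are left with
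\begin{align*}
0&\ge \Psi_{\xi_k\xi_l}A_{ij}u_{ki}u_{lj}+2A_{ij}\Psi_{x_i\xi_k}u_{kj}
+A_{ij}\Psi_{x_ix_j}+b\cdot\Psi_x\\
&\ge\gamma\,(cX^2-C\Lambda X-C\Lambda^2).
\end{align*}
Thus $X\le C\Lambda$. On the other hand the equation
$|\xi|^{p-2}A_{ij}u_{ij}=1$ gives $X\ge c|\xi|^{1-p}$.
\end{proof}

From now on we fix $\mu=\frac12\min(1,p-1)$ and an integer $N>1/\mu$, and put
$$
\Phi(\xi)=|\xi|+|\xi|^{1+\mu}.
$$
Note that $N>2$, $\mu+1/N<p-1$ and $D^2|\xi|^{1+\mu}\ge\mu|\xi|^{\mu-1}I$. In
the next two lemmas $D$ is $B_1$ or $B_1^+$, and conditions on $\Pi$ are
imposed only when $D=B_1^+$. The first lemma replaces Caffarelli's directional
monotonicity lemma for the Laplacian (see \cite[Chapter 4]{PSU}).

\begin{lemma}\label{mono}
Given $K,M>0$ there is $\tau=\tau(K,M,n,p)>0$ with the following property. Let
$u$ be a solution in $D$ with $|\nabla u|\le M$, let $w\in\R^n$ and
$G(\xi)=\Phi(\xi)-w\cdot\xi$. If
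$$
G(\nabla u)\le\min(\tau,K|\nabla u|)\ \text{ in }D,\qquad
G(\nabla u)\le0\ \text{ on }\Pi,
$$
then $G(\nabla u)\le0$ in $D\cap B_{1/2}$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $K$ and $M$. Suppose $G(\nabla u(z))>0$ for some
$z\in D\cap B_{1/2}$, and let $\psi(x)=\tau(4|x-z|)^N$. The function
$G(\nabla u)-\psi$ is non-positive on $\partial(D\cap B_{1/4}(z))$, so it has a
positive maximum at an interior point $y$. With $\xi=\nabla u(y)$ we have
$\psi(y)<K|\xi|$. Hence $\xi\ne0$ and
$$
|D^j\psi(y)|\le C\tau^{j/N}\psi(y)^{1-j/N}\le C\tau^{j/N}|\xi|^{1-j/N},
\qquad j=1,2 .
$$
As $|\xi|\le M$, Lemma \ref{point} applies to $\Psi=G(\xi)-\psi(x)$ with
$\gamma=\mu|\xi|^{1+\mu}$ and $\Lambda=C\tau^{1/N}|\xi|^{-\mu-1/N}$. It gives
$$
c\le C\tau^{1/N}M^{p-1-\mu-1/N},
$$
which is false for small $\tau$.
\end{proof}

It is important that $\tau$ does not depend on $w$.

\begin{lemma}\label{upper}
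Let $u$ be a solution in $D$ with $|\nabla u|\le\min(M,2\partial_1u)$. Let
$h=w\cdot\nabla u+w_0$, where $w\in\R^n$, $w_0\in\R$. Suppose that $h\le m$ in
$D$ for some $m\ge0$, and that $h\le0$ on $\Pi$ and on $\{\nabla u=0\}$. Then
$$
h\le C(M,n,p)\,m\,\partial_1u\qquad\text{in }D\cap B_{1/2}.
$$
\end{lemma}

\begin{proof}
Here $C$ may depend on $M$. Put $\zeta=\frac9{16}-|x|^2$ and
$\Theta(\xi)=(2+2M^\mu)\xi_1-|\xi|^{1+\mu}$. Then
$|\nabla u|\le\Theta(\nabla u)\le C\partial_1u$. Fix $s>0$. On the compact set
$\{h\ge s\}\cap\overline{D\cap B_{3/4}}$, which lies in
$D\cap\{\nabla u\ne0\}$, consider
$$
\zeta^N(h-s)/\Theta(\nabla u).
$$
It is enough to bound this quotient by $Cm$ and to let $s\to0$.

Suppose it has a maximum $t>0$ at a point $y$, and let $\xi=\nabla u(y)$. For
$$
\Psi(x,\xi)=w\cdot\xi+w_0-s-t\,\zeta(x)^{-N}\Theta(\xi)
$$
the function $\Psi(x,\nabla u(x))$ has a local maximum at $y$. There
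$$
|\Psi_x|+|\xi||\Psi_{x\xi}|\le Ct\zeta^{-N-1}|\xi|,\qquad
|\Psi_{xx}|\le Ct\zeta^{-N-2}|\xi| .
$$
So Lemma \ref{point} applies with $\gamma=\mu t\zeta^{-N}|\xi|^{1+\mu}$ and
$\Lambda=C|\xi|^{-\mu}/\zeta$. It gives
$\zeta\le C|\xi|^{p-1-\mu}\le C|\xi|^\mu$. Since $N\mu>1$ we get
$\zeta^N\le C|\xi|\le C\Theta(\xi)$, and thus $t\le Cm$.
\end{proof}

\subsection{Flat solutions}\label{flat}

We now consider solutions which satisfy
\begin{equation}\label{cone}
|\nabla'u|\le\eps\,\partial_1u,\qquad 0<\eps\le\tfrac12 .
\end{equation}

\begin{Definition}
The class $\F(\eps)$ consists of the solutions in $D=B_{16}$ which satisfy
\eqref{cone}, $u(0)=|\nabla u(0)|=0$ and $0\in\overline\Omega$. The class
$\F^+(\eps)$ is defined in the same way with $D=B_{16}^+$.
\end{Definition}

Such a function, extended by zero if $D=B_{16}^+$, is non-decreasing in each
direction $y$ with $y_1\ge\eps|y'|$. Hence
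$\Omega\cap B_8=\{x\in B_8:x_1>g(x')\}$ for an $\eps$-Lipschitz function $g$
on $B_8'$ with $g(0)=0$. In $\F^+(\eps)$ we have $g\ge0$. For the same reason,
near any point of the graph and for $e\in\Pi$,
\begin{equation}\label{slope}
m_-\partial_1u\le\partial_eu\le m_+\partial_1u
\quad\Longrightarrow\quad m_-\le-\partial_eg\le m_+\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{close}
Let $K,\theta>0$. Let $u$ be a solution in $D=B_{16}$ or $D=B_{16}^+$ with
\eqref{cone}, $u(0)=0$, $0\in\overline\Omega$ and
$a:=|\nabla u(0)|^{p-1}\le K$. If $\eps\le\eps(K,\theta,n,p)$, then
$$
|\nabla u-U_a'(x_1)e_1|\le\theta\qquad\text{in }D\cap B_{3/2}.
$$
\end{lemma}

\begin{proof}
By (H) or by Lemma \ref{growth} these functions are uniformly bounded in
$D\cap B_2$. Any limit of them with $\eps\to0$ is a non-decreasing solution
depending only on $x_1$. It vanishes at $0$, and it is positive for $x_1>0$ by
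Lemma \ref{nondeg}. So it equals $U_a(x_1)$, with the limiting value of $a$.
The convergence is in $C^1$ by (R).
\end{proof}

Let $x^0=e_1/2$ and $S_\tau=\overline B_1\cap\{x_1\ge\tau\}$ for
$0<\tau\le\frac14$. Let $u\in\F(\eps)\cup\F^+(\eps)$, with $\eps$ small
depending on $\tau$. Lemma \ref{close} gives $\partial_1u(x^0)\ge c$ and
\begin{equation}\label{small}
|\nabla u|\le2\ \text{ in }D\cap B_1,\qquad
|\nabla u|\le2\tau^{\beta-1}\ \text{ in }D\cap B_1\cap\{x_1\le\tau\}.
\end{equation}
It also shows that $L$ is uniformly elliptic, with H\"older coefficients, in a
fixed neighborhood of $S_\tau$. So if $h=w\cdot\nabla u\ge0$ in $D$, the linear
Harnack inequality and gradient estimate \cite[Chapter 8]{GT} give
\begin{equation}\label{har}
C_\tau^{-1}h(x^0)\le h\le C_\tau h(x^0),\quad
|\nabla h|\le C_\tau h(x^0)\qquad\text{in }S_\tau .
\end{equation}
Only finitely many values of $\tau$ will be used, all depending on $n$ and $p$
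alone. In the rest of this subsection we assume $\eps\le\eps_0$, where
$\eps_0=\eps_0(n,p)$ is small enough.

\begin{lemma}\label{lower}
Let $h=w\cdot\nabla u\ge0$ in $D$.

{\rm(a)} If $u\in\F(\eps)$, then $h\ge c\,h(x^0)\,\partial_1u$ in $B_{1/2}$.

{\rm(b)} If $u\in\F^+(\eps)$ and $w_1\ge0$, then
$h\ge c\min(h(x^0),w_1)\,\partial_1u$ in $B_{1/2}^+$.
\end{lemma}

\begin{proof}
Let $\lambda=h(x^0)/(2C_\tau)$ in case (a), and let $\lambda$ be the minimum of
this number and $w_1$ in case (b). Then $\lambda\partial_1u-h\le0$ on $S_\tau$
and, in case (b), on $\Pi$. In the rest of $D\cap B_1$ it is at most
$2\lambda\tau^{\beta-1}$. Lemma \ref{upper} gives
$\lambda\partial_1u-h\le C\lambda\tau^{\beta-1}\partial_1u$ in
$D\cap B_{1/2}$. Choose $\tau$ with $C\tau^{\beta-1}\le\frac12$.
\end{proof}

As in Athanasopoulos and Caffarelli \cite{AC}, this improves Lipschitz to
$C^{1,\alpha}$ in the interior.

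\begin{cor}\label{inter}
If $u\in\F(\eps)$, then $\osc_{B_r'}\nabla g\le C\eps r^\alpha$ for $r\le1$.
\end{cor}

\begin{proof}
Fix a unit vector $e\in\Pi$ and suppose
$m_-\partial_1u\le\partial_eu\le m_+\partial_1u$ in $B_{16}$. At $x^0$ one of
the functions $\partial_eu-m_-\partial_1u$ and $m_+\partial_1u-\partial_eu$ is
at least $c(m_+-m_-)$. By Lemma \ref{lower}(a), in $B_{1/2}$ the interval
$[m_-,m_+]$ can be shortened by the factor $1-c$. Start with
$m_\pm=\pm\eps$, repeat this for $u_{0,32^{-k}}\in\F(\eps)$, and use
\eqref{slope}.
\end{proof}

At the fixed boundary the improvement is much weaker. It comes from the set
$\{\delta>0\}$, which we examine first.

\begin{lemma}\label{delta}
Let $u\in\F^+(\eps)$. Then $\delta$ is $C\eps$-Lipschitz in $B_1'$. If
$z\in B_1'$ and $\delta(z)>0$, then $\nabla u(z+te_1)\neq0$ for
$0<t\le\frac12$.
\end{lemma}

\begin{proof}
By Lemma \ref{close} we have $\delta\le1$ in $B_1'$. Let $\delta(z)>0$ and
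$v=u_{z,\delta(z)}$. By \eqref{near}, $|\nabla v-e_1|\le\frac12$ in
$B_{c_1}^+$. For a unit vector $e\in\Pi$ the function $\partial_ev$ is bounded
there by $2\eps$, vanishes on $\Pi$, and solves a uniformly elliptic equation
in divergence form with H\"older coefficients. The boundary gradient estimate
\cite[Section 8.11]{GT} gives $|\partial_ev|\le C\eps x_1$ near the origin.
Hence $|v(t,x')-v(t,y')|\le C\eps t|x'-y'|$, and $\partial_1v$ is
$C\eps$-Lipschitz on $\Pi$ near the origin. The Lipschitz constant of $\delta$
is invariant under rescaling, so $\delta$ is $C\eps$-Lipschitz near each point
where it is positive. As $\delta$ is continuous, the first claim follows.

If $t<c_1\delta(z)$, the second claim follows from \eqref{near}. Otherwise
apply Lemma \ref{close} to $u_{z,t}$ with $K=1/c_1$ and $\theta=\frac12$, and
note that $U_a'(1)\ge1$.
\end{proof}

\begin{prop}\label{decay}
If $u\in\F^+(\eps)$, then $u_{0,1/32}\in\F^+(\eps-c\eps^\beta)$.
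\end{prop}

\begin{proof}
Fix a unit vector $e\in\Pi$ and let $h=\eps\partial_1u-\partial_eu\ge0$. By
Lemma \ref{lower}(b) it is enough to prove
\begin{equation}\label{goal}
h(x^0)\ge c\eps^\beta .
\end{equation}
Since $\beta>1$, we may assume $h(x^0)\le\kappa\eps$, with a small
$\kappa=\kappa(n,p)$ to be chosen.

Let us first find $z\in B'_{1/2}$ with $\delta(z)\ge\eps/8$. Put
$V=|\nabla u|^{p-2}\nabla u=(V_1,V')$. Then $\dv V=\chi_{\{x_1>g\}}$, and
$V_1=\delta$ on $\Pi$. Fix $\varphi\in C_0^\infty(B'_{1/16})$ with
$\varphi\ge0$ and $\int\varphi=1$, and set
$$
I(y')=\int_\Pi\varphi(x'-y')(\delta-g)\,dx',\qquad |y'|\le\tfrac14 .
$$
Let $\eps\le\tau$ and $\tau/2\le t\le\tau$. We integrate
$\varphi(x'-y')\dv V$ over $\{0<x_1<t\}$. On the support we have $g\le t$, and
$|V'|\le C\eps\tau$ by \eqref{cone} and \eqref{small}. Therefore
\begin{equation}\label{flux}
\Big|I(y')+t-\int_\Pi\varphi(x')V_1(t,x'+y')\,dx'\Big|\le C\eps\tau^2 .
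\end{equation}
We use \eqref{flux} with $(t,y')=(\tau,0)$ and with
$(t,y')=(\tau-\eps/4,e/4)$. The corresponding arguments of $V_1$ are joined by
segments in $S_{\tau/2}$ of direction $e-\eps e_1$. The derivative of $V$ in
this direction is $-|\nabla u|^{p-2}A\nabla h$, which is bounded there by
$C_\tau\kappa\eps$ because of \eqref{har}. Subtracting, we get
$$
I(e/4)-I(0)\ge\frac\eps4-C\eps\tau^2-C_\tau\kappa\eps\ge\frac{3\eps}{16},
$$
if first $\tau$ and then $\kappa$ are chosen small. Since $\delta\ge0$ and
$g\le\eps|x'|$, we have $I(0)\ge-\eps/16$. Thus $I(e/4)\ge\eps/8$, and $z$
exists because $g\ge0$.

By Lemma \ref{delta} there is $r=r(n,p)\le\frac14$ such that
$\delta\ge\eps/16$ in $B_r'(z)$ and $\nabla u\ne0$ in $B_r^+(z)$. On $B_r'(z)$
we have
$$
h=\eps\,\delta^{\beta-1}\ge m:=16^{1-\beta}\eps^\beta .
$$
Lemma \ref{upper}, rescaled to $B_r^+(z)$ and applied to $m-h$, gives
$m-h\le Cm\,\partial_1u$ in $B_{r/2}^+(z)$. By \eqref{small} it follows that
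$h(z+\tau'e_1)\ge m/2$ for a small $\tau'=\tau'(n,p)$. Now \eqref{har} gives
\eqref{goal}.
\end{proof}

\section{Global solutions}

In this section we prove Theorem A. We find one direction in which all global
solutions are monotone, and then show that the set of such directions is open.
Rotating a direction of monotonicity in this way is familiar from the work on
Gibbons' conjecture, see \cite{BHM}. The use of high powers as test functions
in a strip follows Farina, Montoro, Riey and Sciunzi \cite{FMRS}.

\begin{lemma}\label{vertical}
Every global solution satisfies $\partial_1u\ge0$.
\end{lemma}

\begin{proof}
Let $v(x)=u(2-x_1,x')$ and $f=\max(u-v,0)$ in the strip $\{0<x_1<1\}$. We show
that $f\equiv0$. This gives $\partial_1u\ge0$ on $\{x_1=1\}$, and the lemma
follows by scaling.

Suppose $f(x)>0$ and let $z=(0,x')$. Then $u$ is not increasing on the segment
from $z$ to $z+2e_1$, so $\delta(z)\le2/c_1$ by \eqref{near}. Hence, by
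\eqref{gr}, the functions $f$, $|\nabla u|$ and $|\nabla v|$ are bounded by $C$
on $\{f>0\}$. On this set we therefore have, with $s=\max(p,2)$,
$$
\big(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla f
\ge c|\nabla f|^s,\qquad \Delta_pu=1\ge\Delta_pv .
$$
The function $f$ vanishes on both sides of the strip. Let $k\ge1$,
$\vartheta>0$ and $\eta=e^{-\vartheta|x'|}$. Testing the difference of the two
equations with $f^k\eta$ we get
$$
\int f^{k-1}|\nabla f|^s\eta\le C\vartheta\int f^k\eta .
$$
Put $m=k-1+s$. The Poincar\'e inequality in the variable $x_1$, applied to
$f^{m/s}$, gives $\int f^m\eta\le C_k\vartheta\int f^k\eta$. By H\"older's
inequality
$$
\int f^m\eta\le(C_k\vartheta)^{\frac m{s-1}}\int\eta
=C_k'\,\vartheta^{\frac m{s-1}-(n-1)} .
$$
Fix $k$ so large that the last exponent is positive, and let $\vartheta\to0$.
\end{proof}

\begin{lemma}\label{open}
Let $e$ be a unit vector with $e\cdot e_1>0$. Suppose that $\partial_eu\ge0$
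for every global solution $u$. Then there is $\eta>0$ such that
$\partial_eu\ge\eta|\nabla u|$ for every global solution $u$.
\end{lemma}

\begin{proof}
We first check that $\partial_eu(y)>0$ whenever $y\in\overline{\R^n_+}$ and
$\nabla u(y)\ne0$. On $\Pi$ this is clear, since there $\nabla u$ is a
non-negative multiple of $e_1$. Suppose $y\in\R^n_+$ and $\partial_eu(y)=0$. By
the strong maximum principle for $L$, $\partial_eu$ vanishes in the component
of $\R^n_+\cap\{\nabla u\ne0\}$ which contains $y$. So $\nabla u$ is constant
on the ray $y-te$, $t\ge0$, as long as the ray stays in this component. By the
continuity of $\nabla u$ it stays there until it reaches $\Pi$. At that point
$\nabla u\ne0$ and $\partial_eu=0$, which is impossible.

Let $\mathcal K$ be the set of global solutions with $\delta(0)\le1$. By Lemma
\ref{growth} it is compact in $C^1_{loc}(\overline{\R^n_+})$. Let $M$ bound
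$|\nabla u|$ in $B_1^+$ for $u\in\mathcal K$, and put $K=1+M^\mu$, so that
$\Phi(\nabla u)\le K|\nabla u|$ there. Take $\tau=\tau(K,M,n,p)$ from Lemma
\ref{mono}. By compactness and the first part of the proof there is $\eta>0$
such that
$$
\partial_eu\ge\eta\,\Phi(\nabla u)\quad\text{on }
\overline{B_1^+}\cap\{|\nabla u|\ge\tau/K\},\qquad u\in\mathcal K .
$$
If we also take $\eta\le e\cdot e_1/K$, the same inequality holds on $B_1'$.

Let $G(\xi)=\Phi(\xi)-e\cdot\xi/\eta$. Since $\partial_eu\ge0$, we have
$G(\nabla u)\le K|\nabla u|$ in $B_1^+$. By the choice of $\eta$ it follows
that $G(\nabla u)\le\tau$ in $B_1^+$, and $G(\nabla u)\le0$ on $B_1'$. Lemma
\ref{mono} gives $\partial_eu\ge\eta|\nabla u|$ in $B_{1/2}^+$ for all
$u\in\mathcal K$. Finally, if $u$ is any global solution, then
$u_{0,r}\in\mathcal K$ for all large $r$. So the inequality holds in all of
$\R^n_+$.
\end{proof}

\begin{proof}[Proof of Theorem A]
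Consider the unit vectors $e$ in the open hemisphere $\{e\cdot e_1>0\}$ such
that $\partial_eu\ge0$ for every global solution $u$. They form a relatively
closed set. It contains $e_1$ by Lemma \ref{vertical} and is open by Lemma
\ref{open}, so it is the whole hemisphere. By continuity $\partial_eu\ge0$ for
all $e\in\Pi$. Thus $\nabla'u\equiv0$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem B]
\emph{Step 1. Initial flatness.} By Lemmas \ref{nondeg} and \ref{growth}, any
sequence of rescalings $u_{0,r}$ with $u\in\mathcal P$ and $r\to0$ has a
subsequence converging to a global solution with $0\in\overline\Omega$ and
vanishing gradient at $0$. By Theorem A the limit is $U(x_1)$. Hence
$u_{0,r}\to U(x_1)$ in $C^1(\overline{B_1^+})$, uniformly in $u\in\mathcal P$.

For a unit vector $e\in\Pi$ let $w=3(e_1-e/\eps_0)$ and
$G(\xi)=\Phi(\xi)-w\cdot\xi$. Then $G(te_1)\le0$ for $0\le t\le2$, and
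$G(\xi)\le(3+|w|)|\xi|$ for $|\xi|\le2$. So for a small $r=r(n,p)$ the function
$u_{0,r}$ satisfies the hypotheses of Lemma \ref{mono} with $M=2$ and
$K=3+|w|$, for every $e$. We conclude that $w\cdot\nabla u_{0,r}\ge0$ in
$B_{1/2}^+$. After a rescaling which depends only on $n$ and $p$, we may thus
assume that $u$ is a solution in $B_{32}^+$ and satisfies \eqref{cone} there
with $\eps=\eps_0$. Let $g$ be the Lipschitz function from Section \ref{flat}.

\emph{Step 2. Decay at the fixed boundary.} Let
$$
Z=\{z\in\overline{B_1'}:\ g(z)=\delta(z)=0\}.
$$
This set is closed and contains $0$. If $z\in Z$, then
$u_{z,1}\in\F^+(\eps_0)$. By Proposition \ref{decay} we get
$u_{z,32^{-k}}\in\F^+(t_k)$, where $t_0=\eps_0$ and $t_{k+1}=t_k-ct_k^\beta$.
By convexity $t_{k+1}^{1-\beta}\ge t_k^{1-\beta}+c(\beta-1)$, so
$t_k\le Ck^{1-p}$. This means that
\begin{equation}\label{rate}
|\nabla'u|\le C\omega(r)\,\partial_1u\quad\text{in }B_r^+(z),
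\qquad z\in Z,\ \ r\le\tfrac12 .
\end{equation}

\emph{Step 3. The modulus of $\nabla g$.} It is enough to show that
\begin{equation}\label{oscg}
\osc_{B_r'(x')}\nabla g\le C\omega(r)
\end{equation}
whenever $|x'|$ and $r$ are less than a small constant. Let $z\in Z$ be nearest
to $x'$, and $d=|x'-z|\le|x'|$. If $r\ge d/16$, then
$B_r'(x')\subset B'_{17r}(z)$, and \eqref{oscg} follows from \eqref{rate} and
\eqref{slope}.

Let $r<d/16$. The ball $B_d'(x')$ is covered by the disjoint open sets
$\{\delta>0\}$ and $\{g>0\}$, so it lies in one of them. In the first case
$g\equiv0$ in $B_d'(x')$. In the second case let $y=(g(x'),x')\in\Gamma$. Then
$u$ vanishes near every point of $\Pi\cap B_d(y)$, so its extension by zero is
a solution in the full ball $B_d(y)\subset B_{3d}(z)$. By \eqref{rate},
$u_{y,d/16}\in\F(\eps)$ with $\eps=\min(\eps_0,C\omega(d))$. Corollary
\ref{inter} gives
$$
\osc_{B_r'(x')}\nabla g\le C\omega(d)(r/d)^\alpha\le C\omega(r),
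$$
because $t^{-\alpha}\omega(t)$ is decreasing for small $t$. This proves
\eqref{oscg}. Finally $\nabla g(0)=0$, since $g\ge0=g(0)$, and the last
assertion of the theorem follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem C]
It is enough to treat $n=2$, since we can add dummy variables.

\emph{Step 1. The example.} Let $a(t)=\max(-\frac12,\min(t,\frac12))$. For
$R>1$ let $u_R$ minimize $J$ in the rectangle $(0,1)\times(-R,R)$ with the
boundary values $U_{a(x_2)}(x_1)$. It is non-negative and satisfies
\eqref{sol}. By \eqref{comp} we have $U_{-1/2}\le u_R\le U_{1/2}$. A second use
of \eqref{comp} then gives $u_R(x)\le u_R(x+te_2)$ for $t>0$. The boundary
values are uniformly Lipschitz, so the $u_R$ are equicontinuous up to the
boundary. Along a sequence $R\to\infty$ they converge to a solution $u$ in the
strip $(0,1)\times\R$, with the same boundary values and $\partial_2u\ge0$.

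As $x_2\to\pm\infty$ the function $u$ tends to one-dimensional solutions. Their
values at $x_1=1$ show that they are $U_{\pm1/2}$. Hence $\delta(0,x_2)>0$ for
large $x_2$, while for large $-x_2$ Lemma \ref{nondeg} shows that $u$ vanishes
near $(0,x_2)$. So $\{x_2:(0,x_2)\in\overline\Omega\}$ is a closed half-line,
and after a translation it is $[0,\infty)$. Then $\nabla u(0)=0$ by continuity,
and $u\in\mathcal P$. The function $g=g(x_2)$ is non-increasing, and it is
positive for $x_2<0$. In particular $0\in\overline\Gamma$.

Moreover $\partial_2u>0$ at every point of the strip where $\nabla u\ne0$.
Otherwise, as in the proof of Lemma \ref{open}, $u$ would be constant on a
whole line $\{x_1=t\}$ with $0<t<1$. This is impossible, since
$U_{-1/2}(t)<U_{1/2}(t)$.

Put $r_k=32^{-k}$, $v_k=u_{0,r_k}$ and $\sigma_k=\partial_2v_k(x^0)>0$. Let
$\eps_k$ be the least number such that $v_k\in\F^+(\eps_k)$. The sequence
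$\eps_k$ is non-increasing, and $\eps_k\le Ck^{1-p}$ by \eqref{rate}. Below all
indices are at least a large fixed $k_0$, and constants may depend on $u$.

\emph{Step 2.} We claim that
\begin{equation}\label{two}
g(-r_k)\ge c\,r_k\sigma_k,\qquad \eps_{k+1}\le C\sigma_k+\tfrac12\eps_k .
\end{equation}
Let $y$ be the point of the free boundary of $v_k$ in $B_1$ with
$y_2=-\frac12$. The extension of $v_k$ by zero is a solution in $B_{1/2}(y)$,
and $(v_k)_{y,1/32}\in\F(\eps_k)$. By \eqref{har},
$\partial_2v_k(y+e_1/64)\ge c\sigma_k$. So Lemma \ref{lower}(a) gives
$\partial_2v_k\ge c\sigma_k\partial_1v_k$ in $B_{1/64}(y)$. The first
inequality now follows from \eqref{slope} and the monotonicity of $g$.

Next, by \eqref{small} and \eqref{har},
$\partial_2v_k\le C_\tau\sigma_k+2\tau^{\beta-1}\eps_k$ in $B_1^+$. Lemma
\ref{upper} with $h=\partial_2v_k$ gives the second inequality, if $\tau$ is
small.

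\emph{Step 3.} We claim that
\begin{equation}\label{slow}
\sigma_j\ge c\,\sigma_k\exp\Big(-C\sum_{i=k}^{j-1}\eps_i^{\beta-1}\Big),
\qquad j>k .
\end{equation}
Let $C_1$ be the constant of Lemma \ref{upper} for $M=2$. For $i\ge k$ we
construct $\lambda_i>0$ and $0<b_i\le1/(2C_1)$ such that
\begin{equation}\label{ind}
\partial_2v_i\ge\lambda_i(\partial_1v_i-b_i)\qquad\text{in }B_1^+ .
\end{equation}
By \eqref{small} and \eqref{har} we can start with $b_k=1/(2C_1)$ and
$\lambda_k=c\sigma_k$. Assume \eqref{ind}. By Lemma \ref{delta} we have
$\partial_1v_i\le\theta_i:=(C\eps_i)^{\beta-1}$ on $B_1'$. So Lemma
\ref{upper} applies to $h=\lambda_i(\partial_1v_i-\theta_i)-\partial_2v_i$ with
$m=\lambda_ib_i$, and gives
$$
\partial_2v_i\ge\lambda_i(1-C_1b_i)\,\partial_1v_i-\lambda_i\theta_i
\qquad\text{in }B_{1/2}^+ .
$$
After rescaling we obtain \eqref{ind} for $i+1$, with
$$
\lambda_{i+1}=\lambda_i(1-C_1b_i),\qquad b_{i+1}=2\cdot32^{\beta-1}\theta_i .
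$$
Here $b_{i+1}$ is as small as we like if $k_0$ is large. Evaluating \eqref{ind}
at $x^0$ we get $\sigma_j\ge c\lambda_j$ for $j>k$, and \eqref{slow} follows.

\emph{Step 4.} Since $\eps_i^{\beta-1}\le C/i$, \eqref{slow} gives
$\sigma_k\le C(1+j-k)^C\sigma_j$ for $k\le j$. Iterating the second inequality
in \eqref{two} we find
$$
\eps_j\le C\sum_{k=k_0}^{j}2^{k-j}\sigma_k\le C\sigma_j .
$$
Also $\sigma_j\le2\eps_j$. Put $T_k=\eps_k^{1-\beta}\ge1$. As $\eps_k$ is
non-increasing, \eqref{slow} now shows that
$$
T_j\le CT_k\qquad\text{whenever }k\le j\le k+T_k .
$$
Given $j>k_0+T_{k_0}$, let $k$ be the least index with $k+T_k\ge j$. Then
$k_0<k\le j$ and $T_{k-1}<j$, so
$$
T_j\le CT_k\le C^2T_{k-1}\le C^2j .
$$
Thus $\sigma_j\ge c\eps_j\ge cj^{1-p}$, and \eqref{two} gives
$g(-r_j)\ge cr_j\omega(r_j)$. Since $g$ is monotone, the same bound holds for
all small $r$.
\end{proof}

\end{document}
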